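# Proof of the area law for the strong-disorder ground state of the random transverse Ising model in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground state produced by the strong-disorder renormalization group for the random transverse Ising model obeys a strict area law in every dimension $d\ge2$. The disorder-averaged entanglement entropy of a region of any shape is at most a constant times its boundary, uniformly in the system size and in the transverse fields. For cubes the entropy per unit area saturates at a power-law rate. No scaling hypothesis is used. This excludes the double-logarithmic correction proposed for the infinite-randomness critical point in two dimensions, and its analogues in higher dimensions.

---

The growth of ground-state entanglement with subsystem size is a basic characteristic of a quantum phase transition. In critical chains the von Neumann entropy of a block grows logarithmically [1]. In higher dimensions it is usually proportional to the boundary of the block [2], although a Fermi surface adds a logarithmic factor [3]. A proof of this area law for gapped two-dimensional Hamiltonians has recently been announced [4].

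Random magnets lie outside that setting, since they are gapless even away from criticality. Their transitions can be governed by infinite-randomness fixed points, which are studied with the strong-disorder renormalization group (SDRG) [5,6]. For the random Ising chain this method gives a logarithmic entropy [7]. In two dimensions Lin, Iglói and Rieger [8] proposed the critical law $\overline S_\ell\sim\ell\ln\ln\ell$ for a block of side $\ell$, and conjectured a $d$-fold logarithm in $d$ dimensions. Larger simulations by Yu, Saleur and Haas [9] favored an area law with an additive logarithm. Kovács and Iglói [10] found this behavior for $d=2,3,4$ and traced the logarithm to corners, and Love and Kovács [11] measured its shape dependence. The area law is now the accepted picture, but to our knowledge it rests on finite-size data and scaling assumptions.

In this paper we prove it for the SDRG state, in all dimensions $d\ge2$, for arbitrary regions, and across the whole phase diagram. The proof needs neither the location of the critical point nor any critical exponent.

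The Hamiltonian is

$$H=-\sum_{e=xy}J_e\,\sigma^z_x\sigma^z_y-\sum_x h_x\sigma^x_x \tag{1}$$

on the periodic hypercubic lattice with $N=L^d$ sites, $L\ge3$. Bonds and fields form two independent i.i.d. families with values in $(0,\Omega_0]$. We put

$$\zeta_e=\ln(\Omega_0/J_e),\qquad \beta_x=\ln(\Omega_0/h_x).$$

We assume that $\zeta_e$ has a density bounded by some $M$, and that $\mathbb E\,e^{\alpha\zeta_e}<\infty$ for some $\alpha>0$. The field distribution is arbitrary and may be a point mass. This includes the rectangular bond distribution of Ref. [8] and the box-$h$ and fixed-$h$ ensembles of Ref. [10].

The SDRG repeatedly eliminates the smallest of the current variables $\tilde\zeta_{ij},\tilde\beta_i$, where absent bonds have $\tilde\zeta=\infty$. Parallel bonds are combined by the standard maximum rule [6,12].

- If the smallest is $\tilde\zeta_{ij}$, clusters $i$ and $j$ fuse. The new cluster has field $\tilde\beta_i+\tilde\beta_j-\tilde\zeta_{ij}$ and bonds $\min(\tilde\zeta_{ik},\tilde\zeta_{jk})$.
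- If it is $\tilde\beta_i$, cluster $i$ is removed, and $\tilde\zeta_{jk}$ becomes $\min(\tilde\zeta_{jk},\tilde\zeta_{ij}+\tilde\zeta_{ik}-\tilde\beta_i)$.

The SDRG ground state is the product of the states $(|{\uparrow\cdots\uparrow}\rangle+|{\downarrow\cdots\downarrow}\rangle)/\sqrt2$ over the removed clusters $K$. The entropy $S_A$ of a region $A$, in bits, is the number of clusters that $A$ *splits*, that is, which have spins both inside and outside $A$. Let $\partial A$ be the set of lattice bonds with exactly one end in $A$.

**Theorem.** *For $d\ge2$ there are $C,\delta>0$, depending only on $d$ and the law of $\zeta_e$, such that every region $A$ satisfies*

$$\overline S_A\le C\,|\partial A| . \tag{2}$$

*Moreover, if $a_\ell=\overline S_\ell/(2d\ell^{d-1})$ is the entropy per unit area of a cube of side $\ell$, then*

$$|a_\ell-a_{\ell'}|\le C\ell^{-\delta}\qquad(\ell\le\ell'\le L/2). \tag{3}$$

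For the model of Ref. [8], Eq. (2) has a matching lower bound whenever the constant field $h_0$ lies in the interior of the support of the bonds. With positive probability a given bond has $J_e>h_0$ while all adjacent bonds are below $h_0^2/J_e$. Its two ends then form a cluster by themselves. Hence $\overline S_\ell$ is of exact order $\ell$, in particular at the critical field $h_0=1.175$ reported there.

The difficulty is that clusters are disconnected and can be nested, so that many of them may reach across the same bond. We control this with two estimates. Clusters that survive to low energy must be sparse, and clusters of large extent can only be removed at a slow rate. Below, $C$ and $c$ denote positive constants with the same dependence as in the theorem. Diameters refer to the maximum norm on the torus.

We begin by recasting the SDRG as a growth process in the time $t=\ln(\Omega_0/\Omega)$, where $\Omega$ is the running energy scale. This is a continuous-time form of the geometric algorithm of Kovács and Iglói [12]. It is also the moat growth that Goemans and Williamson used for prize-collecting Steiner trees [13].

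Each site has a *load* $u_x(t)$, initially zero. A bond $e=xy$ is open once $u_x+u_y\ge2\zeta_e$. The connected components formed by open bonds are *territories*. Each territory has a *budget* $b$, initially $\beta_x$, and budgets add when territories merge. While $b>0$ the territory is *active*: its budget falls at unit rate and all its loads rise at unit rate. When $b$ reaches zero it *dies*. It then stays *dormant*, with frozen loads, until an active territory absorbs it.

The *spins* of an active territory are those of its sites that have never been dormant, and they have $u_x(t)=t$. Mergers and deaths are called events. The state at time $t$ is the state after all events at $t$.

For fixed fields, event times are piecewise affine functions of the $\zeta_e$, with finitely many pieces. The time at which $e$ joins two territories depends on $\zeta_e$, whereas no other event time up to that moment does. A death time involves only variables inside the dying territory. If that territory has at least two spins, its death time depends with slope $-1$ on the bond that last joined two active parts. Consequently, almost surely no two events coincide, except for deaths of single spins at the times $\beta_x$. Small changes of the bonds then preserve the sequence of events.

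**Lemma 1.** *Almost surely, the sets of spins of the active territories are the SDRG clusters present at time $t$. A cluster is removed when its territory dies.*

*Proof.* Contract each territory to a point and give each remaining bond the length $2\zeta_e-u_x-u_y$. For active territories $i\ne j$, let $d_{ij}$ be their distance. Let $D_{ij}$ be their distance along paths whose intermediate territories are all dormant. We show by induction over events that the clusters agree and

$$b_i=\tilde\beta_i-t,\qquad d_{ij}\le2(\tilde\zeta_{ij}-t)\le D_{ij}. \tag{4}$$

This holds initially. Between events $D_{ij}$ falls at rate 2, while $d_{ij}$ falls at rate at least 2 and stays positive. Thus (4) persists and no decimation is due. There are three kinds of events.

If two active territories merge, then $D_{ij}=0$, so $\tilde\zeta_{ij}=t$ and the SDRG fuses the same pair. Adding budgets reproduces the new field. The distances from the merged territory are the minima of the old ones, as in the bond rule.

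If $i$ dies, then $\tilde\beta_i=t$ and the SDRG removes it. The distance $D_{jk}$ becomes $\min(D_{jk},D_{ji}+D_{ik})$, and $2(\tilde\zeta_{jk}-t)$ is updated by the same rule. The lower bound in (4) survives by the triangle inequality for $d$. Simultaneous deaths can be treated in any order.

If $i$ absorbs a dormant territory, the SDRG does nothing. All $d_{jk}$ and $D_{ik}$ are unchanged, and the other $D_{jk}$ can only increase. ∎

For a removed cluster $K$, write $\Gamma_K$ for its removal time and $T(K)\supseteq K$ for its territory at that time. We call a sample *stronger* than another if none of its $\zeta_e$ is larger and none of its $\beta_x$ is smaller. The value $\zeta_e=\infty$ is allowed here.

**Lemma 2.** *In a stronger sample, at every time, all loads are at least as large. Each territory is contained in a territory of the stronger sample, and each active one in an active one.*

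*Proof.* Use primes for the stronger sample. We propagate three properties through the events of both processes: $u_x\le u'_x$, each $T$ lies in some $T'$, and

$$b'(T')\ge\sum_{T\subseteq T'}b(T).$$

The last shows that $T'$ is active if some $T\subseteq T'$ is, which preserves the order of the loads. The order of the loads preserves the inclusions. If some $T\subseteq T'$ is active, the sum falls at least as fast as $b'(T')$. Otherwise the sum is zero. Mergers preserve the inequality because budgets add. ∎

We can therefore apply Harris's inequality [14]: for independent variables, two events that are both preserved under weakening the sample are positively correlated.

Next we determine how removal times respond to the bonds. The bonds whose opening joined two territories form a forest. Let $F(K)$ be its smallest subtree containing $K$. It lies inside $T(K)$, and $|F(K)|$ denotes its number of bonds.

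**Lemma 3.** *Lower $\zeta_e$ by $\varepsilon$ for all $e$ in a set $W$. Almost surely, $d\Gamma_K/d\varepsilon\ge|F(K)\cap W|$ at $\varepsilon=0$.*

*Proof.* A dot denotes this derivative at fixed $t$. Let $\|\cdot\|$ count bonds in $W$, and let $[x,y]$ and $[x,F]$ be paths in the forest. For an active territory let $F$ be the subtree spanning its current spins. We claim that for all sites $x,y$ of a territory,

$$\begin{aligned}&\text{active:}&&\dot b\ge\|F\|,\qquad \dot u_x\ge2\|[x,F]\|,\\ &\text{dormant:}&&\dot u_x+\dot u_y\ge2\|[x,y]\|.\end{aligned}\tag{5}$$

These derivatives start at zero and change only at events.

At a death, $\dot\Gamma_K=\dot b$, and every $\dot u_x$ in the territory increases by $\dot b$. Since $[x,y]\subseteq[x,F]\cup F\cup[y,F]$, the dormant inequality follows.

Now let $e=xy$ join two territories at time $\tau$, with $x$ active. If $y$ is dormant, then $-\dot\tau=\dot u_x+\dot u_y+2\|e\|$. This amount is added to $\dot u_z$ for every absorbed site $z$. The result is at least $2\|[z,y]\|+2\|e\|+2\|[x,F]\|=2\|[z,F]\|$, and $\dot b$ is unchanged.

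If $y$ is active, then $-\dot\tau=(\dot u_x+\dot u_y)/2+\|e\|$. The merged budget obeys

$$\dot b=\dot b_1+\dot b_2-\dot\tau\ge\|F_1\|+\|F_2\|+\|[x,F_1]\|+\|[y,F_2]\|+\|e\|=\|F\|.$$

The $\dot u_z$ are unchanged and the paths $[z,F]$ can only shorten. This proves (5), and the lemma follows from $\dot\Gamma_K=\dot b$. ∎

A cluster with a long tree is thus very sensitive to the bonds. On the other hand, the probability of an event cannot change quickly under a small shift of independent variables, as in the bound of Chayes, Chayes, Fisher and Spencer [15]. We now combine these two facts.

Write $\zeta_e=\varphi(U_e)$, where $U_e$ is uniform on $(0,1)$ and $\varphi$ is the quantile function. The bound on the density gives $\varphi(v')-\varphi(v)\ge(v'-v)/M$ for $v'>v$. Fix a smooth function $\chi:[0,1]\to[0,1]$ that vanishes near the endpoints and equals 1 outside a set of measure $\eta=(32d^2)^{-2}$. Call $e$ *regular* if $\chi(U_e)=1$. Let $m_W(K)$ be the number of regular bonds in $F(K)\cap W$. We drop the subscript when $W$ contains all bonds.

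Let $\mathcal L$ be a family of sets of sites that is closed under taking supersets. Let $E_t$ be the event that no active territory at time $t$ belongs to $\mathcal L$, and put $q(t)=\mathbb P(E_t)$. By Lemma 2, $E_t$ is preserved under weakening. Call $K$ *marked* if $T(K)\in\mathcal L$, and *exposed* if in addition $E_{\Gamma_K}$ occurs.

**Lemma 4.** *For every set of bonds $W$ and every Borel set of times $I$,*

$$\mathbb E\sum_{K\ {\rm exposed},\ \Gamma_K\in I}m_W(K)\le C\int_I q\sqrt{|W|\ln(1/q)}\;dt , \tag{6}$$

*where the integrand is zero if $q=0$. If $q>0$ on $I$, then also*

$$\mathbb E\sum_{K\ {\rm marked},\ \Gamma_K\in I}m_W(K)\le C\int_I\sqrt{|W|\ln(1/q)}\;dt . \tag{7}$$

*Proof.* Strengthen the sample $\omega$ to $\omega^\varepsilon$ by replacing $U_e$ with $U_e-\varepsilon\chi(U_e)$ for $e\in W$. The new variables have joint density $1+\varepsilon Z+O(\varepsilon^2)$, where $Z=\sum_{e\in W}\chi'(U_e)$. At fixed $L$, and uniformly in $t$,

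$$\mathbb P(\omega\in E_t,\ \omega^\varepsilon\notin E_t)=-\varepsilon\,\mathbb E[Z\,1_{E_t}]+O(\varepsilon^2).$$

The terms of $Z$ are independent, bounded and centered, so $\mathbb E\,e^{-\lambda Z}\le e^{C\lambda^2|W|}$. Jensen's inequality gives $\lambda\,\mathbb E[-Z\mid E_t]\le C\lambda^2|W|+\ln(1/q)$. Optimizing over $\lambda>0$ yields

$$-\mathbb E[Z\,1_{E_t}]\le Cq\sqrt{|W|\ln(1/q)}.$$

Let $K$ be exposed with $m_W(K)>0$. No other event occurs at $\Gamma_K$, so $\omega\in E_t$ for a short time afterwards. In $\omega^\varepsilon$ each regular bond of $W$ has been lowered by at least $\varepsilon/M$. By Lemmas 2 and 3, for small $\varepsilon$ the set $T(K)$ then lies in an active territory throughout

$$\Gamma_K\le t<\Gamma_K+\varepsilon\,m_W(K)/M.$$

On this interval $\omega\in E_t$ and $\omega^\varepsilon\notin E_t$. For small $\varepsilon$ the intervals of different clusters are disjoint. Integrate against a nonnegative continuous function of $t$ with compact support, divide by $\varepsilon$, and apply Fatou's lemma. This proves (6) as an inequality between measures on the time axis.

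For (7), fix a connected set $T\in\mathcal L$. Run the process separately on $T$ and on its complement, with the connecting bonds deleted. The full process agrees with this pair until a connecting bond opens. Hence a cluster with $T(K)=T$ exists exactly when both of the following hold.

1. The inner process merges $T$ into one territory, which dies at some time $\tau$.
2. Every connecting bond $e=xy$ satisfies $u^{\rm in}_x(\tau)+u^{\rm out}_y(\tau)<2\zeta_e$.

Condition on the variables inside $T$. They decide the first requirement and fix $\tau=\Gamma_K$ and $m_W(K)$. The cluster is exposed if, in addition, no active territory of the outer process belongs to $\mathcal L$ at time $\tau$. By Lemma 2 this last event has probability at least $q(\tau)$, because deleting bonds weakens the sample. Both it and the second requirement are preserved under weakening the remaining variables. By Harris's inequality, the cluster is therefore exposed with conditional probability at least $q(\tau)$, given that it exists. Summing over $T$, we obtain for every Borel function $f\ge0$

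$$\mathbb E\sum_{K\ {\rm exposed}}m_W(K)f(\Gamma_K)\ge\mathbb E\sum_{K\ {\rm marked}}m_W(K)\,q(\Gamma_K)f(\Gamma_K).$$

Take $f=1_I/q$ and use (6). ∎

We say that a class of clusters has *rate* at most $\rho$ if, for all Borel sets $I$,

$$\frac1N\,\mathbb E\sum_{K\text{ in the class},\ \Gamma_K\in I}m(K)\le\rho\,|I|.$$

The next bound is an analogue of the Aizenman–Kesten–Newman and two-ghost inequalities of percolation theory [16,17]. We take the use of ghost sites from Ref. [17].

**Lemma 5.** *The class of all clusters has rate at most $C$. For $V\ge2$, the clusters with $|T(K)|\ge V$ have rate at most $C\sqrt{(\ln V)/V}$.*

*Proof.* Let $p(t)$ be the probability that a given site is dormant. Take $W=\{e\}$, and let $\mathcal L$ consist of the sets containing a fixed end of $e$. Every cluster with $e\in F(K)$ is exposed, and $q=p$. The integrand in (6) is at most $C\sqrt p$. Summing over $e$ proves the first claim. It also proves the second at times when $p(t)<1/V$.

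At the remaining times, let $\mathcal L$ consist of the sets that meet a given set $G$ of ghost sites. Harris's inequality gives $q\ge V^{-|G|}$. With $W$ the set of all bonds, (7) is then at most $C|I|\sqrt{N|G|\ln V}$. Now average over $G$, including each site independently with probability $1/V$. A territory of at least $V$ sites meets $G$ with probability at least $1-e^{-1}$, and $\mathbb E\sqrt{|G|}\le\sqrt{N/V}$. ∎

A territory of diameter $r$ has at least $r$ sites, so Lemma 5 gives a rate of nearly $r^{-1/2}$. This will suffice for $d\ge3$. In two dimensions we need an exponent strictly above $1/2$. We gain it from planarity and from the principle that a path without straight stretches is long [18].

**Lemma 6.** *For $d=2$ and $r\ge1$, the clusters with $\operatorname{diam}T(K)\ge r$ have rate at most $Cr^{-0.505}$.*

*Proof.* We may assume that $r$ is large and $r\le L$. Lift the torus to the plane, and put $g=2\lceil r^{4/5}\rceil$. Distances in this proof are Euclidean.

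For distinct $X,Y\in g\mathbb Z^2$ with $|X-Y|\le2r$, let $Q(X,Y)$ be the closed square with center $(X+Y)/2$ and side $|X-Y|/2$ that has two sides perpendicular to $Y-X$. A set of sites *crosses* $Q$ if the bonds with both ends in its lift contain a curve in $Q$ joining these two sides. It *blocks* $Q$ if they contain such a curve joining the other two sides.

A crossing curve and a blocking curve intersect, so a territory that crosses $Q$ and one that blocks $Q$ are the same territory. The center of $Q$ is a lattice point, and a quarter turn about it is a symmetry of the model. Hence the probability $q_Q(t)$ that no active territory crosses $Q$ equals the probability that none blocks it.

Say that $Q(X,Y)$ is *near* $x$ if $|X-x|\le r$. At most $C(r/g)^4\le Cr^{4/5}$ squares are near a given site. The family $\mathcal Q$ of squares near some site of $[0,L)^2$ has

$$|\mathcal Q|\le CNr^2/g^4\le CNr^{-6/5}.$$

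Let $T$ be a territory of diameter at least $r$, and let $x\in T$. We claim that either $T$ crosses a square near $x$, or $|T|\ge cr^{1.018}$.

Suppose that it crosses none. Take a self-avoiding path in $T$ from $x$, lifted and stopped when it first reaches distance $r/2$. Consider a subpath whose ends $X',Y'$ are at distance $D\ge40g$, and let $X,Y$ be nearest points of $g\mathbb Z^2$. If the subpath stayed within $D/5$ of the segment $X'Y'$, it would cross $Q(X,Y)$, since $D/5+g<(D-2g)/4$. It therefore has a vertex $v$ farther than $D/5$ from that segment, and

$$|X'-v|+|v-Y'|\ge D\sqrt{1+4/25}>2^{0.09}D .$$

By convexity, $|X'-v|^{1.09}+|v-Y'|^{1.09}\ge D^{1.09}$. Induction on the number of steps now shows that every subpath with end-to-end distance $D$ has at least $D(D/40g)^{0.09}$ steps, the case $D\le40g$ being trivial. Applying this to the whole path proves the claim.

To bound the rate, count each regular bond $e\in F(K)$ separately. Apply the claim to $T(K)$ and an end $x\in[0,L)^2$ of $e$. Divide the time axis into finitely many Borel sets according to which $Q\in\mathcal Q$ satisfy $q_Q(t)\ge r^{-4}$. There are three contributions.

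First, territories with $|T|\ge cr^{1.018}$ contribute at most $Cr^{-0.509}\sqrt{\ln r}$, by Lemma 5.

Second, let $\mathcal L$ consist of the sets that cross some $Q\in\mathcal Q$ with $q_Q\ge r^{-4}$. Harris's inequality gives $q\ge r^{-4|\mathcal Q|}$. By (7), these territories contribute at most $Cr^{-3/5}\sqrt{\ln r}$.

Third, suppose that $T(K)$ crosses a square $Q$ near $x$ with $q_Q<r^{-4}$. Take $W=\{e\}$, and let $\mathcal L$ consist of the sets that contain $x$ or block $Q$. At time $\Gamma_K$ the only territory that can belong to $\mathcal L$ is $T(K)$ itself, so $K$ is exposed. Since $q\le q_Q<r^{-4}$, the integrand in (6) is at most $Cr^{-2}$. Summing over the squares near $x$ and over $e$ gives a rate of at most $Cr^{-6/5}$. ∎

Lemmas 5 and 6 together give the first of our two estimates. For every $r\ge1$,

$$\text{the clusters with }\operatorname{diam}K>r\text{ have rate at most }Cr^{-\gamma},\qquad \gamma>1/d, \tag{8}$$

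where $\gamma=0.505$ for $d=2$ and $\gamma=2/5$ for $d\ge3$.

The second estimate is a packing bound. From now on $s$ and $\sigma$ run over the powers of two in $[1,L]$. For each $s$, partition the torus into *$s$-boxes* with sides in $[s,2s)$. Let $n_s(K)$ be the number of $s$-boxes that meet $K$.

**Lemma 7.** *There is a constant $\Lambda$ such that $\mathbb E\sum_{K:\,\Gamma_K>\Lambda s}n_s(K)\le2Ns^{-d}$.*

*Proof.* For a bond $e=yz$ we always have $u_z\ge u_y-2\zeta_e$, because the two loads grow equally once $e$ is open. Also, $e$ is open whenever $u_y\ge2\zeta_e$. A spin surviving at time $t$ has load $t$. Its territory therefore contains every path starting from it with $\sum\zeta_e\le t/2$.

Join each pair of sites in an $s$-box by a fixed path of at most $2ds$ bonds. The probability that one of these paths has $\sum\zeta_e>\Lambda s/2$ is at most

$$(2s)^{2d}\,(\mathbb E\,e^{\alpha\zeta})^{2ds}\,e^{-\alpha\Lambda s/2}.$$

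For large $\Lambda$ this is at most $(2s)^{-d}$ for all $s$. Outside this event, all spins of the box that survive at time $\Lambda s$ belong to one cluster. In any case at most $(2s)^d$ clusters meet the box. Each box thus contributes at most 2 on average. ∎

*Proof of the theorem.* Define the *rank* $s(K)$ as the largest $s$ with $\Lambda s<\Gamma_K$, or as 1 if there is none. By Lemma 7, and trivially for $s=1$,

$$\mathbb E\sum_{K:\,s(K)\ge s}n_s(K)\le2Ns^{-d}. \tag{9}$$

Choose $\theta$ with $1/\gamma<\theta<d$, which (8) makes possible. Note that $\theta>1$. Call $K$ *compact* if $\operatorname{diam}K\le s(K)^\theta$, and *extended* otherwise. The highest rank exceeds $L/2$, so all clusters of that rank are compact. Every extended cluster therefore has $\Gamma_K\le2\Lambda s(K)$.

Consider the extended clusters with $\operatorname{diam}K>\sigma^\theta$. Apply (8) once to all ranks up to $\sigma$, and then to each higher rank. The expected sum of $m(K)$ is at most

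$$CN\Big(\sigma^{1-\theta\gamma}+\sum_{s>\sigma}s^{1-\theta\gamma}\Big)\le CN\sigma^{1-\theta\gamma}.$$

We have $|F(K)|\le2m(K)$ unless more than half the bonds of $F(K)$ are irregular. At most $(2d)^{2n}$ trees with $n$ bonds contain a given site. Each is more than half irregular with probability at most $2^n\eta^{n/2}$, and the product of these two bounds is $4^{-n}$. Distinct clusters contain distinct spins, so the exceptional trees add at most $N\sum_{n>\sigma}n4^{-n}$. Hence

$$\mathbb E\sum_{K\ {\rm extended},\ \operatorname{diam}K>\sigma^\theta}|F(K)|\le CN\sigma^{1-\theta\gamma}. \tag{10}$$

Now let $K$ be compact, of rank at least $\sigma$. For each $\sigma\le s\le s(K)$, choose a representative spin of $K$ in every $s$-box that meets $K$. For $s<s(K)$, join each representative by a shortest path to the representative of the $2s$-box in which it lies. At the last scale, join all representatives to one of them. Each path starting at scale $s$ has at most $Cs^\theta$ bonds. We obtain a connected subgraph $G_\sigma(K)$ containing all representatives, and (9) gives

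$$\mathbb E\sum_{K\ {\rm compact},\ s(K)\ge\sigma}|G_\sigma(K)|\le C\sum_{s\ge\sigma}s^\theta Ns^{-d}\le CN\sigma^{\theta-d}. \tag{11}$$

Take $\sigma=1$ in (10) and (11). Every cluster is then contained in a connected subgraph $G(K)$, equal to $F(K)$ or $G_1(K)$, and

$$\mathbb E\sum_K|G(K)|\le CN. \tag{12}$$

Translation invariance gives

$$\overline S_A=\frac1N\,\mathbb E\sum_K\#\{z:\ A+z\text{ splits }K\}. \tag{13}$$

If $A+z$ splits $K$, some bond of $G(K)$ belongs to $\partial A+z$. For a given bond this happens for at most $|\partial A|$ values of $z$. Thus (12) proves (2).

For (3) we may assume $\ell\ge16$. Take the largest $\sigma$ with $r:=\sigma^\theta\le\sqrt\ell$, and let $A$ be a cube of side $\ell'\in[\ell,L/2]$.

We first bound the clusters with $\operatorname{diam}K>r$. The extended ones contribute at most $C|\partial A|\sigma^{1-\theta\gamma}$ to (13), by (10). The compact ones have rank above $\sigma$. A translate that splits such a cluster either cuts a bond of $G_\sigma(K)$ or splits a $\sigma$-box meeting $K$. Since $\sigma\le\ell'$, a given $\sigma$-box is split by at most $C\sigma|\partial A|$ translates. By (9) and (11), the compact clusters contribute at most $C|\partial A|\sigma^{\theta-d}$.

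A cluster with $\operatorname{diam}K\le r$ has a bounding box with extents $w_1,\dots,w_d\le r$. The number of translates that split it lies between

$$2\sum_iw_i\prod_{j\ne i}(\ell'-w_j)\qquad\text{and}\qquad\prod_i(\ell'+w_i)-\prod_i(\ell'-w_i).$$

The lower bound counts translates that cut the bounding box in exactly one direction. The upper bound counts those that meet the bounding box without containing it. Both equal $2\ell'^{\,d-1}(\sum_iw_i)\,[1+O(r/\ell')]$. Since $\sum_iw_i\le|G(K)|$, Eq. (12) gives

$$a_{\ell'}=\frac1{dN}\,\mathbb E\sum_{\operatorname{diam}K\le r}\ \sum_iw_i(K)+O\big(\ell^{-1/2}+\sigma^{1-\theta\gamma}+\sigma^{\theta-d}\big).$$

The first term does not depend on $\ell'$. As $\sigma$ is of order $\ell^{1/(2\theta)}$, the error is a negative power of $\ell$. This proves (3). ∎

The proof also identifies what fails in the argument for the double logarithm. That argument assigns to each doubling of the length scale $r$ an entropy per unit length of order $1/\ln r$, and these terms are not summable. We have shown that in a large block all clusters of diameter above $r$ together contribute at most a negative power of $r$. In one dimension the condition $\gamma>1/d$ is out of reach of Lemma 5, consistent with the logarithm of Ref. [7].

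The theorem extends to quantum Ising spin glasses, for which Ref. [8] also anticipated a double logarithm. When the maximum rule is applied to $|J_{ij}|$, the signs change only the relative orientations of spins within a cluster. The entropy is then that of the corresponding ferromagnet.

In conclusion, the entropy per unit area of the SDRG ground state is bounded and saturates in every dimension $d\ge2$, including at the infinite-randomness critical point. Any singular dependence on the block size is confined to subleading terms.

The result concerns the state defined by the decimation rules with the maximum rule, as in the numerical studies above. We have not proved that this state is asymptotically exact for the Hamiltonian (1), and diluted bonds fall outside our assumptions. Our exponent $\delta$ is also far from the expected one. In two dimensions the numerical corner term [9,10] corresponds to an error of order $(\ln\ell)/\ell$ in (3), and deriving it remains open.
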